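\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypotheses}[theorem]{Hypotheses}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathscr L}
\newcommand{\YY}{\mathscr Y}
\newcommand{\II}{\mathscr I}
\newcommand{\TT}{\mathcal T}
\allowdisplaybreaks

\title[Sharp results for rough evolution equations]{Sharp Well-Posedness and Space Regularity for Linear Evolution Equations Driven by Rough Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $dy=Ay\,dt+\sum_iG_iy\,dx^i$ in a Banach space $E$. Here $A$ generates an analytic semigroup, $x$ is lifted to an $\eta$-H\"older rough path with arbitrary $\eta\in(0,1)$, and the operators $G_i$ are bounded on $E$ and on an intermediate space of order $\theta\in[0,1)$. We prove that, if $\theta+2\eta>1$, there is a unique mild solution for every initial datum of regularity greater than $-\eta$. At positive times the solution lies in $D_A(\theta+\eta,\infty)$ and obeys the same smoothing estimates as the semigroup. All three thresholds are optimal, endpoints included. For scalar paths and $\theta>0$, the concave moduli of continuity $\omega$ which guarantee well-posedness are exactly those with $\int_0^1\omega(h)^2h^{\theta-2}dh<\infty$.
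\end{abstract}

\maketitle

\section{Introduction}
The semigroup approach to evolution equations with irregular noise goes back to \cite{GLT,GT}. There the convolution of a semigroup with a H\"older path is constructed, first in the Young regime and then within the rough path theory of Lyons \cite{Lyo}. Two questions run through the subsequent literature. How much space regularity must the noise coefficient preserve to make up for the time irregularity of the path? And how much space regularity does the solution gain?

We answer both questions for the linear problem
\begin{equation}\label{pb}
dy(t)=Ay(t)dt+\sum_{i=1}^dG_iy(t)dx^i(t),\quad t\in(0,T],\qquad y(0)=\psi .
\end{equation}
The operator $A$ generates an analytic semigroup $(S(t))_{t\ge0}$ on a Banach space $E$, and $x$ is the first level of an $\eta$-H\"older rough path, which need not be geometric. The operators $G_i$ need not commute and have no smoothing effect. They are bounded on $E$ and on one space $E_\theta$ of order $\theta\in[0,1)$ between $E$ and $D(A)$.

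The closest earlier result is due to Addona, Lorenzi and Tessitore \cite[Theorem 3.8]{ALT}. (We quote the arXiv version of April 2024, where $d=1$; the published version allows any $d$.) They take $\eta\in(1/3,1/2]$ and $\theta=\eta+\alpha$ with $1-2\eta<\alpha<\eta$, so that $\theta+\eta>1$. They also assume that $G$ is bounded on $E_\alpha$ and that $\psi\in E_\theta$. They obtain a unique mild solution, which satisfies $|y(t)|_{E_\beta}\le Ct^{\theta-\beta}$ for $1\le\beta<\theta+\eta$.

Our main result, Theorem \ref{main}, holds for every $\eta\in(0,1)$ under the single condition
\begin{equation}\label{cond}
\theta+2\eta>1 .
\end{equation}
Let $\|\cdot\|_\beta$ be the norm of $D_A(\beta,\infty)$, understood as $E$ if $\beta=0$ and as an extrapolation space if $\beta<0$. For every datum of regularity $\rho\in(-\eta,\theta+\eta]$, and in particular for every $\psi\in E$, problem \eqref{pb} has a unique mild solution, and
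\[
\|y(t)\|_\beta\le Ct^{\rho-\beta}\|\psi\|_\rho,\qquad \rho\vee0\le\beta\le\theta+\eta .
\]
The solution depends on the rough path in a locally Lipschitz way. If $A$ is self-adjoint and $E_\theta=D((-A)^\theta)$, then $y(t)\in D((-A)^{\theta+\eta})$.

None of these ranges can be enlarged. When $\theta+2\eta\le1$ and $\theta>0$, we exhibit an operator $G$ of rank two, a smooth datum and a scalar $\eta$-H\"older path such that the solutions blow up along \emph{every} smooth approximation of the path. A variant covers $\theta=0$. Under \eqref{cond}, the solution may fail to have regularity above $\theta+\eta$, and may fail to exist when $\rho=-\eta$. Thus the condition $\theta+\eta>1$ of \cite{ALT} is the exact threshold for $y(t)\in D(A)$, whereas the threshold for well-posedness is \eqref{cond}. On the critical line $\theta+2\eta=1$, with $\theta>0$, we obtain the square Dini criterion stated in the abstract.

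The proof uses the flow $U$ of the equation without $A$, in terms of which the noise reads $dU\,U^{-1}y$. Factoring out this flow is a classical idea, see \cite{Doss,Sus} and, for partial differential equations, \cite{DIT,FO}. One usually passes to the nonautonomous equation governed by $U(t)^{-1}AU(t)$. This family satisfies the condition of Acquistapace and Terreni \cite{AT} with exponents $\eta$ and $\theta$, which leads again to $\theta+\eta>1$. We keep the semigroup instead, and show that $U^{-1}y$ has enough time regularity in $E$ for $\int dU\,U^{-1}y$ to be a Young integral. The problem then reduces to one bilinear estimate, whatever the number of levels of the rough path.

Let us compare with other results. For $\eta>1/2$, nonlinear equations are solved in \cite{MN}, and smoothing and singular data are treated in \cite{ALT1,ALT2} under the condition $\theta+\eta>1$. For $\eta>1/3$, the theory of \cite{GHN,HN} asks the coefficient to act on a portion of the scale of length $2\eta>2/3$, while for such $\eta$ the length $1/3$ is enough in \eqref{cond}. The range $\eta>1/4$ is reached in \cite{VF} for self-adjoint $A$, and paths with jumps are considered in \cite{BGL} for smoothing coefficients. These works allow nonlinear coefficients, and \cite{GHN} also unbounded ones; we treat neither. For the heat equation with Gaussian noise, a threshold of the same form as \eqref{cond} appears in the Feynman--Kac approach of \cite{HLN,CHKN}, see Section \ref{s6}.

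Section \ref{s2} contains the assumptions, the construction of the convolution integral and the bilinear estimate. The main theorem is proved in Section \ref{s3}. Section \ref{s4} deals with the integral form of the equation and with smooth approximations, Section \ref{s5} with optimality, and Section \ref{s6} with a parabolic equation.

\medskip
\paragraph{\bf Notation.} The norm of $E$ is $|\cdot|$, and $T>0$ is fixed. For a function $f$ from a compact interval $J$ to a Banach space, we write $f_{s,t}=f(t)-f(s)$ and, for $h>0$ and $\beta\in(0,1)$,
\[
\omega_{f,J}(h)=\sup_{s,t\in J,\,|t-s|\le h}\|f_{s,t}\|,\qquad
[f]_{\beta,J}=\bigg(\int_0^\infty h^{-2\beta}\omega_{f,J}(h)^2\,\frac{dh}h\bigg)^{1/2}.
\]
This seminorm is subadditive over adjacent intervals, and $\omega_{f,J}(h)\le\sqrt2\,h^\beta[f]_{\beta,J}$. If it is finite, then $[f]_{\beta,J'}\to0$ as $|J'|\to0$, uniformly in $J'\subset J$, by dominated convergence. If $\omega_{f,J}(h)\le Lh^\kappa$ with $\kappa>\beta$, then $[f]_{\beta,J}\le CL|J|^{\kappa-\beta}$. Constants $C$ may depend on $T$, on the exponents and on the constants in Hypotheses \ref{hyp}.

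\section{Preliminary results and the convolution integral}\label{s2}

\begin{hypotheses}\label{hyp}
\begin{enumerate}[\rm (i)]
\item $A$ is a sectorial operator in the complex Banach space $E$, not necessarily densely defined, and $(S(t))_{t\ge0}$ is the associated analytic semigroup.
\item $\theta\in[0,1)$, and $E_\theta$ is a Banach space continuously embedded in $E$, with $E_0=E$. The quantities
\begin{gather*}
\|S(t)\|_{\LL(E_\theta)},\qquad t^\theta\|S(t)\|_{\LL(E,E_\theta)},\\
t^{1-\theta}\|AS(t)\|_{\LL(E_\theta,E)},\qquad t^{-\theta}\|S(t)-I\|_{\LL(E_\theta,E)}
\end{gather*}
are bounded on bounded subsets of $(0,\infty)$.
\end{enumerate}
\end{hypotheses}

These assumptions are in force throughout. They are contained in \cite[Hypotheses 2.1]{ALT}, where analyticity takes the form of the bound $\|S(t)\|_{\LL(E,D(A))}\le C/t$. By the semigroup law, for $t$ in bounded sets,
\begin{equation}\label{sg}
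\|A^kS(t)\|_{\LL(E_\lambda,E_\mu)}\le Ct^{\lambda-\mu-k},\qquad k\ge1,\quad\lambda,\mu\in\{0,\theta\}.
\end{equation}
We fix the exponents
\[
\sigma=\frac{1-\theta}2,\qquad\gamma=\frac{1+\theta}2,\qquad\text{so that}\quad\sigma+\gamma=1,\quad\gamma=\theta+\sigma .
\]
Condition \eqref{cond} reads $\eta>\sigma$.

For $\beta\in(0,2)$ let $D_\beta=D_A(\beta,\infty)=(E,D(A^2))_{\beta/2,\infty}$, with the norm
\[
\|u\|_\beta=|u|+\sup_{0<h\le1}h^{2-\beta}|A^2S(h)u| ,
\]
see \cite[Section 2.2]{Lun}. We set $D_0=E$ and $\|\cdot\|_0=|\cdot|$. For $\rho\in(-1,0)$, the extrapolation space $D_\rho$ consists of the functions $\psi:(0,\infty)\to E$ such that $\psi(t+s)=S(t)\psi(s)$ and $\|\psi\|_\rho:=\sup_{0<t\le1}t^{-\rho}|\psi(t)|<\infty$. We write $S(t)\psi$ for $\psi(t)$, and identify an element of $E$ with its orbit. The definitions give
\begin{align}
\|S(t)\psi\|_\beta&\le Ct^{\rho-\beta}\|\psi\|_\rho,&&\rho\vee0\le\beta<2,\label{sg2}\\
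\|u\|_{(1-\vartheta)\beta_0+\vartheta\beta_1}&\le C\|u\|_{\beta_0}^{1-\vartheta}\|u\|_{\beta_1}^\vartheta,&&\beta_0,\beta_1\in[0,2),\ \vartheta\in[0,1].\label{interp}
\end{align}
If $\theta>0$, Hypotheses \ref{hyp} imply that $E_\theta$ is of class $J_\theta\cap K_\theta$ between $E$ and $D(A)$. Hence, by the reiteration theorem \cite[Section 1.2]{Lun},
\begin{equation}\label{reit}
D_\beta\hookrightarrow E_\theta\hookrightarrow D_\theta\quad(\beta>\theta),\qquad (E,E_\theta)_{\rho/\theta,\infty}=D_\rho\quad(0<\rho<\theta).
\end{equation}

\subsection{The flow of the noise}
Let $\LL_*$ be the Banach algebra $\LL(E)\cap\LL(E_\theta)$, normed by the larger of the two operator norms. For $\eta\in[\sigma,1)$ and $Z:J\to\LL_*$ we set
\[
\langle Z\rangle_\eta=\sup_{J'\subset J}|J'|^{\sigma-\eta}[Z]_{\sigma,J'},
\]
the supremum being over compact subintervals. Then $\|Z_{s,t}\|\le\sqrt2\langle Z\rangle_\eta|t-s|^\eta$. If $\eta>\sigma$, then $\langle\cdot\rangle_\eta$ is equivalent to the $\eta$-H\"older seminorm. If $\eta=\sigma$, it is finite precisely when $\omega=\omega_{Z,J}$ satisfies
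\begin{equation}\label{dini}
\int_0^1\omega(h)^2h^{\theta-2}dh<\infty .
\end{equation}

\begin{definition}
A flow of order $\eta\in[\sigma,1)$ is a function $U:[0,T]\to\LL_*$ such that $U(0)=I$, each $U(t)$ is invertible in $\LL_*$, and $\langle U\rangle_\eta<\infty$.
\end{definition}

Let $N=\lfloor1/\eta\rfloor$. An $\eta$-H\"older rough path is a family $X=(X^w_{s,t})$ of real numbers, indexed by $0\le s\le t\le T$ and by the words $w$ of length $|w|\le N$ in the letters $1,\dots,d$, such that $X^\emptyset=1$, $X^i_{s,t}=x^i_{s,t}$ and
\[
X^w_{s,t}=\sum_{w'w''=w}X^{w'}_{s,r}X^{w''}_{r,t}\quad(s\le r\le t),\qquad|X^w_{s,t}|\le C(t-s)^{|w|\eta}.
\]
The distance $\varrho(X,\widetilde X)$ is the supremum of $|X^w_{s,t}-\widetilde X^w_{s,t}|(t-s)^{-|w|\eta}$. For $w=i_1\dots i_n$ we put $G_w=G_{i_n}\cdots G_{i_1}$.

\begin{lemma}\label{flow}
Let $\eta\in(\sigma,1)$, let $X$ be an $\eta$-H\"older rough path and let $G_1,\dots,G_d\in\LL_*$. There is a flow $U$ of order $\eta$ such that, in $\LL_*$,
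\begin{equation}\label{taylor}
U_{s,t}U(s)^{-1}=\sum_{1\le|w|\le N}X^w_{s,t}G_w+O\big((t-s)^{(N+1)\eta}\big).
\end{equation}
On bounded sets of rough paths, $\langle U\rangle_\eta$ and $\sup_t\|U(t)^{-1}\|$ are bounded, and $\langle U-\widetilde U\rangle_\eta\le C\varrho(X,\widetilde X)$.
\end{lemma}

\begin{proof}
By Lyons' extension and continuity theorems \cite[Theorems 2.2.1 and 2.2.2]{Lyo}, $X$ extends to words of every length, in such a way that the algebraic relation above persists and
\[
\sum_{|w|=n}|X^w_{s,t}|\le\frac{c^n(t-s)^{n\eta}}{\Gamma(1+n\eta)},\qquad n\ge1.
\]
On bounded sets, the difference of two extensions obeys the same bound multiplied by $C\varrho(X,\widetilde X)$. Hence $\Phi(t,s)=\sum_wX^w_{s,t}G_w$ converges in $\LL_*$. It satisfies $\Phi(t,r)\Phi(r,s)=\Phi(t,s)$ and
\[
\|\Phi(t,s)-I\|\le C(t-s)^\eta,\qquad\|\Phi(t,s)-\widetilde\Phi(t,s)\|\le C\varrho(X,\widetilde X)(t-s)^\eta .
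\]
In particular $\Phi(t,s)$ is invertible for small $t-s$, and then for all $s\le t$. All the claims follow with $U(t)=\Phi(t,0)$, since $U_{s,t}=(\Phi(t,s)-I)U(s)$.
\end{proof}

If $d=1$ and $X$ is the geometric lift of $x$, then $U(t)=e^{x_{0,t}G}$. This formula also defines a flow of order $\sigma$ whenever the modulus of continuity of $x$ satisfies \eqref{dini}.

\subsection{The convolution integral}
The next lemma is Young's argument \cite{You}, written for general moduli of continuity as in \cite{FPM}.

\begin{lemma}\label{young}
Let $Z:J\to\LL(E)$ and $v:J\to E$ have finite seminorms $[Z]_{\sigma,J}$ and $[v]_{\gamma,J}$. For $[s,t]\subset J$, the sums $\sum_jZ_{t_j,t_{j+1}}v(t_j)$ over partitions of $[s,t]$ converge, as the mesh tends to zero, to a limit $\int_s^tdZ\,v$. Moreover, $R(s,t):=\int_s^tdZ\,v-Z_{s,t}v(s)$ satisfies
\begin{equation}\label{rem}
|R(s,t)|\le2(t-s)[Z]_{\sigma,[s,t]}[v]_{\gamma,[s,t]} .
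\end{equation}
\end{lemma}

\begin{proof}
Put $V=\omega_{Z,[s,t]}\,\omega_{v,[s,t]}$. A partition with $n$ interior points has one such that $t_{j+1}-t_{j-1}\le2(t-s)/n$. Deleting it changes the sum by $Z_{t_j,t_{j+1}}v_{t_{j-1},t_j}$, whose norm is at most $V(2(t-s)/n)$. So every sum differs from $Z_{s,t}v(s)$ by at most
\[
\sum_{n\ge1}V\Big(\frac{2(t-s)}n\Big)\le2(t-s)\int_0^\infty\frac{V(h)}{h^2}dh\le2(t-s)[Z]_{\sigma,[s,t]}[v]_{\gamma,[s,t]},
\]
by the Cauchy--Schwarz inequality and $\sigma+\gamma=1$. Apply this bound on each interval of a partition to compare it with a refinement. Since the seminorms are uniformly small on short intervals, the sums form a Cauchy net.
\end{proof}

If $\II:J\to E$ is H\"older continuous, summation by parts gives
\[
\sum_{j=0}^{n-1}S(t-t_j)\II_{t_j,t_{j+1}}=S(t-s)\II_{s,t}-\sum_{j=1}^{n-1}\int_{t_{j-1}}^{t_j}AS(t-r)\II_{t_j,t}\,dr .
\]
By dominated convergence these sums converge to
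\begin{equation}\label{conv}
\int_s^tS(t-r)d\II(r):=S(t-s)\II_{s,t}-\int_0^{t-s}AS(u)\II_{t-u,t}\,du .
\end{equation}
Being a limit of Riemann sums, the integral is additive:
\begin{equation}\label{add}
\int_a^tS(t-r)d\II(r)=S(t-s)\int_a^sS(s-r)d\II(r)+\int_s^tS(t-r)d\II(r).
\end{equation}
When $\II=\int dZ\,v$, we denote it by $\int_s^tS(t-r)dZ(r)v(r)$. By \eqref{rem}, it is then also the limit of $\sum_jS(t-t_j)Z_{t_j,t_{j+1}}v(t_j)$.

Let $\YY(J)$ be the Banach space of functions $v:J\to E_\theta$ such that
\[
N_J(v):=|J|^\theta\sup_J|v|_{E_\theta}+|J|^\gamma[v]_{\gamma,J}<\infty .
\]
Here and below, the seminorm $[v]_{\gamma,J}$ is computed in $E$. The following estimate is the core of the paper. Note that $Y$ and $Zv$ are in general no smoother in time than $Z$: only their difference has the regularity $\gamma$.

\begin{proposition}\label{key}
Let $\eta\in[\sigma,1)$, $J=[a,b]$ and $\tau=b-a\le T$. Let $Z:J\to\LL_*$ have $L:=\langle Z\rangle_\eta<\infty$, let $v\in\YY(J)$, and set $Y(t)=\int_a^tS(t-r)dZ(r)v(r)$. Then, with $C$ independent of $J$,
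\begin{align}
\sup_J|Y|_{E_\theta}&\le CL\tau^{\eta-\theta}N_J(v),\label{k1}\\
\sup_J|Y|&\le CL\tau^\eta\big(\sup_J|v|+N_J(v)\big),\label{k2}\\
\sup_J\|Y\|_{\theta+\eta}&\le CL\tau^{-\theta}N_J(v),\label{k3}\\
\tau^\gamma[Y-Zv]_{\gamma,J}&\le C\big(L\tau^\eta+\sup_J\|Z\|\big)N_J(v).\label{k4}
\end{align}
\end{proposition}

\begin{proof}
By homogeneity we may assume $L\le1$. Put $\II(t)=\int_a^tdZ\,v$, $\omega=\omega_{Z,J}$ and $m=\tau^{-\theta}N_J(v)$, so that $|v|_{E_\theta}\le m$ and $[v]_{\gamma,J}\le\tau^{-\sigma}m$. For $u=t-s>0$ we have $\II_{s,t}=Z_{s,t}v(s)+R(s,t)$, where by \eqref{rem}
\begin{equation}\label{split}
\begin{gathered}
|Z_{s,t}v(s)|_{E_\theta}\le m\,\omega(u)\le Cmu^\eta,\\
|R(s,t)|\le2m\tau^{-\sigma}u^{\gamma+\eta}\le2m\min\{u^{\theta+\eta},\,\tau^{\eta-2\sigma}u\}.
\end{gathered}
\end{equation}

{\em Step 1.} From \eqref{split} and \eqref{sg} we get
\begin{gather*}
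|S(u)\II_{t-u,t}|_{E_\theta}+u|AS(u)\II_{t-u,t}|_{E_\theta}\le Cmu^\eta,\\
|\II_{t-u,t}|\le Cu^\eta\big(\sup_J|v|+\tau^\theta m\big).
\end{gather*}
Inserted in \eqref{conv}, these bounds give \eqref{k1} and \eqref{k2}. In the same way,
\[
|A^kS(h+u)\II_{t-u,t}|\le Cm(h+u)^{\theta+\eta-k},\qquad k=2,3,\quad h\in(0,1].
\]
Since $\theta+\eta<2$, formula \eqref{conv} yields $|A^2S(h)Y(t)|\le Cmh^{\theta+\eta-2}$. Together with \eqref{k1}, this proves \eqref{k3}.

{\em Step 2.} We introduce the nondecreasing functions
\[
\phi(u)=m\big(u^\theta\omega(u)+\tau^{\eta-2\sigma}u\big),\qquad\Psi(h)=\int_0^{2\tau}\min\Big\{1,\frac hu\Big\}\phi(u)\frac{du}u .
\]
Integrating over $[u,2u]$ only, we see that $(h/u)\phi(u)\le2\Psi(h)$ for $h\le u\le\tau$. In particular, $\phi(h)\le2\Psi(h)$ for $h\le\tau$.

Let $W=Y-\II$ and $h=t-s>0$. By \eqref{add} and \eqref{conv},
\begin{align*}
W_{s,t}={}&(S(h)-I)S(s-a)\II_{a,s}-\int_0^{s-a}(S(h)-I)AS(u)\II_{s-u,s}\,du\\
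&+(S(h)-I)\II_{s,t}-\int_0^hAS(u)\II_{t-u,t}\,du .
\end{align*}
Let $\Delta$ be any increment of $\II$ over an interval of length $u$. By \eqref{split},
\[
|A^kS(u')\Delta|\le Cu^{-k}\phi(u)\quad(u'\ge u,\ k=1,2),\qquad|(S(h)-I)\Delta|\le C\phi(h)\quad(u\le h).
\]
Writing $(S(h)-I)S(u)=\int_u^{u+h}AS(u')du'$, we deduce that
\begin{gather*}
|(S(h)-I)AS(u)\Delta|\le C\min\{1,h/u\}\,\phi(u)/u,\\
|(S(h)-I)S(u)\Delta|\le C(h/u)\phi(u).
\end{gather*}
Hence each of the four terms of $W_{s,t}$ is bounded by $C\Psi(h)$; for the first one, distinguish the cases $s-a\le h$ and $s-a>h$.

{\em Step 3.} Since $(Zv)_{s,t}=Z_{s,t}v(s)+Z(t)v_{s,t}$, we have
\[
(Y-Zv)_{s,t}=W_{s,t}+R(s,t)-Z(t)v_{s,t},
\]
and $|R(s,t)|\le2\phi(h)\le4\Psi(h)$. Therefore
\[
\omega_{Y-Zv,J}(h)\le C\Psi(h)+\omega_{v,J}(h)\sup_J\|Z\|,\qquad h>0 .
\]
On the multiplicative group $(0,\infty)$, the function $h^{-\gamma}\Psi(h)$ is the convolution of $u^{-\gamma}\phi(u)1_{(0,2\tau)}(u)$ with the kernel $\xi^{-\gamma}\min\{1,\xi\}$. This kernel is integrable with respect to $d\xi/\xi$, because $0<\gamma<1$. As $\gamma-\theta=1-\gamma=\sigma$, we obtain
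\[
\|h^{-\gamma}\Psi\|_{L^2(dh/h)}\le Cm\big([Z]_{\sigma,J}+\tau^{\eta-\sigma}\big)\le Cm\tau^{\eta-\sigma}=C\tau^{\eta-\gamma}N_J(v),
\]
and \eqref{k4} follows.
\end{proof}

\section{Existence, uniqueness and smoothing}\label{s3}
Given a flow $U$, we consider the problem
\begin{equation}\label{pbU}
dy=Ay\,dt+dU\,U^{-1}y,\quad t\in(0,T],\qquad y(0)=\psi .
\end{equation}

\begin{definition}\label{def}
A function $y:(0,T]\to E$ is a mild solution to \eqref{pbU} if:
\begin{enumerate}[\rm (a)]
\item $U^{-1}y\in\YY([s,T])$ for every $s\in(0,T)$;
\item $y(t)=S(t-s)y(s)+\int_s^tS(t-r)dU(r)U(r)^{-1}y(r)$ for $0<s<t\le T$;
\item $|y(t)-S(t)\psi|\to0$ as $t\to0$.
\end{enumerate}
A mild solution to \eqref{pb} is a mild solution to \eqref{pbU} with the flow of Lemma \ref{flow}.
\end{definition}

By \eqref{taylor} and $(N+1)\eta>1$, for problem \eqref{pb} the integral in (b) equals
\begin{equation}\label{comp}
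\lim\sum_jS(t-t_j)\sum_{1\le|w|\le N}X^w_{t_j,t_{j+1}}G_wy(t_j).
\end{equation}
This is the usual rough convolution, defined through compensated Riemann sums.

To handle the singularity at the initial time we use weights. For $\tau\le T$, $\lambda\in\{0,\theta\}$ and $\nu\in[0,\eta)$, let $\YY_{\lambda,\nu}$ be the Banach space of functions $v:(0,\tau]\to E_\theta$ such that
\[
\|v\|_{\lambda,\nu}:=\sup_{0<t\le\tau}t^\nu\Big(|v(t)|_{E_\lambda}+t^{-\lambda}N_{[t/2,t]}(v)\Big)<\infty .
\]
If $u\in E_\lambda$ and $0\le r\le t/4$, then $f=S(\cdot-r)u$ satisfies $|f'|\le Ct^{\lambda-1}|u|_{E_\lambda}$ on $[t/2,t]$. With Hypotheses \ref{hyp} and \eqref{sg}, this gives
\begin{equation}\label{free}
|f(t)|_{E_\lambda}+t^{-\lambda}N_{[t/2,t]}(f)+t^{\theta+\eta-\lambda}\|f(t)\|_{\theta+\eta}\le C|u|_{E_\lambda}.
\end{equation}
Taking first $r=0$, and then $r=t/4$ and $u=S(t/4)\psi$, we find
\begin{equation}\label{free2}
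\|S(\cdot)\psi\|_{\lambda,0}\le C|\psi|_{E_\lambda},\qquad\|S(\cdot)\psi\|_{0,\nu}\le C\|\psi\|_{-\nu}.
\end{equation}

\begin{lemma}\label{weighted}
Let $Z:[0,\tau]\to\LL_*$ satisfy $Z(0)=0$ and $L:=\langle Z\rangle_\eta<\infty$, and let $v\in\YY_{\lambda,\nu}$. The limit $Y_Zv(t)=\lim_{\varepsilon\to0}\int_\varepsilon^tS(t-r)dZ(r)v(r)$ exists in $E_\lambda$ for every $t\in(0,\tau]$, and
\begin{equation}\label{w1}
|Y_Zv(t)|_{E_\lambda}\le CLt^{\eta-\nu}\|v\|_{\lambda,\nu},\qquad\|Y_Zv(t)\|_{\theta+\eta}\le CLt^{\lambda-\nu-\theta}\|v\|_{\lambda,\nu}.
\end{equation}
Moreover, $\TT_Zv:=Y_Zv-Zv$ satisfies
\begin{equation}\label{w2}
\|\TT_Zv\|_{\lambda,\nu}\le CL\tau^\eta\|v\|_{\lambda,\nu}.
\end{equation}
\end{lemma}

\begin{proof}
Assume $\|v\|_{\lambda,\nu}=1$. We use \eqref{k1} if $\lambda=\theta$ and \eqref{k2} if $\lambda=0$. In both cases, the $E_\lambda$-norm of $\int_\varepsilon^tS(t-r)dZ(r)v(r)$ is at most $CLt^{\eta-\nu}$ when $t/2\le\varepsilon<t$. Since $\nu<\eta$, summing over dyadic intervals by means of \eqref{add} extends this bound to all $\varepsilon\in(0,t)$. By \eqref{add} again, the limit exists and satisfies the first estimate in \eqref{w1}.

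For $s\in[t/2,t]$ we write
\[
Y_Zv(s)=S(s-t/4)Y_Zv(t/4)+\int_{t/4}^sS(s-r)dZ(r)v(r).
\]
We estimate the first term by \eqref{free}, with $|Y_Zv(t/4)|_{E_\lambda}\le CLt^{\eta-\nu}$. To the second we apply Proposition \ref{key} on $J=[t/4,t]$, where $N_J(v)\le Ct^{\lambda-\nu}$ and $\sup_J\|Z\|\le CLt^\eta$. Then \eqref{k3} gives the second estimate in \eqref{w1}, while \eqref{k1} and \eqref{k4} give $N_{[t/2,t]}(\TT_Zv)\le CLt^{\eta+\lambda-\nu}$. Finally, $|Z(t)v(t)|_{E_\lambda}\le CLt^{\eta-\nu}$, and \eqref{w2} follows.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Assume Hypotheses \ref{hyp}, and let $U$ be a flow of order $\eta\in[\sigma,1)$. In particular, $U$ may be the flow of any $\eta$-H\"older rough path with $\theta+2\eta>1$ and any $G_1,\dots,G_d\in\LL(E)\cap\LL(E_\theta)$. Let $-\eta<\rho\le\theta+\eta$ and $\psi\in D_\rho$. Then problem \eqref{pbU} has a unique mild solution $y$. It takes values in $D_A(\theta+\eta,\infty)$ and satisfies
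\begin{equation}\label{est}
\|y(t)\|_\beta\le Ct^{\rho-\beta}\|\psi\|_\rho,\qquad t\in(0,T],\quad\rho\vee0\le\beta\le\theta+\eta .
\end{equation}
If $\widetilde y$ is the solution with the same datum and another flow $\widetilde U$ of order $\eta$, then, in the same range,
\begin{equation}\label{stab}
\|y(t)-\widetilde y(t)\|_\beta\le C\langle U-\widetilde U\rangle_\eta\,t^{\rho-\beta}\|\psi\|_\rho .
\end{equation}
The constant $C$ depends on the flows only through an upper bound $K$ for their seminorms $\langle\cdot\rangle_\eta$ and for the norms of their inverses.
\end{theorem}

\begin{proof}
{\em Step 1: local solutions.} For $a\in[0,T)$ put $Z(t)=U(a+t)U(a)^{-1}-I$, so that $Z(0)=0$ and $\langle Z\rangle_\eta\le K^2$. Write $y(a+\cdot)=v+Zv$, that is, $v=U(a)(U^{-1}y)(a+\cdot)$. Then $\int dU\,U^{-1}y$ becomes $\int dZ\,v$. The equation $y(a+\cdot)=S(\cdot)\psi+Y_Zv$ is equivalent to
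\begin{equation}\label{fp}
v=S(\cdot)\psi+\TT_Zv .
\end{equation}
We use the pairs $(\lambda,\nu)=(0,0)$, $(\theta,0)$ and, if $\rho<0$, also $(0,-\rho)$. By \eqref{w2} there is $\tau\in(0,T]$, independent of $a$, such that $\TT_Z$ has norm at most $1/2$ in each of these spaces. (If $a+\tau>T$, the interval is shortened accordingly.) If $S(\cdot)\psi\in\YY_{\lambda,\nu}$, then \eqref{fp} has a unique solution in $\YY_{\lambda,\nu}$, and
\begin{equation}\label{vb}
\|v\|_{\lambda,\nu}\le2\|S(\cdot)\psi\|_{\lambda,\nu}.
\end{equation}
By \eqref{free2}, \eqref{add} and \eqref{w1}, this provides a mild solution on $(a,a+\tau]$, starting at time $a$ from any datum in $E$, or in $D_\rho$ if $\rho<0$.

{\em Step 2: uniqueness and continuation.} Let $a>0$, and let $y$ satisfy (a) and (b) on $[a,a+\tau]$. The corresponding $v$ lies in $\YY([0,\tau])\subset\YY_{0,0}$ and solves \eqref{fp} with $\psi=y(a)$. So $y$ coincides with the local solution of Step 1, and $|y|\le C|y(a)|$ on $[a,a+\tau]$, with $C$ independent of $a$. By (c), the difference of two mild solutions with the same datum tends to zero as $t\to0$. Letting $a\to0$, we see that it vanishes on $(0,\tau]$, and by iteration on $(0,T]$.

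To construct the solution on $(0,T]$, we restart at the times $a_j=j\tau/2$ from $y(a_j)\in E$. Consecutive local solutions agree where they overlap, so they glue to a mild solution. By \eqref{vb}, \eqref{w1} and \eqref{sg2},
\begin{equation}\label{restart}
\|y(t)\|_{\theta+\eta}\le C|y(a_j)|,\qquad a_{j+1}\le t\le a_{j+2}\wedge T,\quad j\ge1 .
\end{equation}
It is therefore enough to prove \eqref{est} for $t\le\tau$.

{\em Step 3: the smoothing estimate.} Let $\Lambda(t)\psi=y(t)-S(t)\psi=Y_Zv(t)$, with $a=0$. By uniqueness, $\Lambda(t)$ is linear and does not depend on the space in which \eqref{fp} is solved. From \eqref{w1}, \eqref{vb} and \eqref{free2} we get, for $\lambda\in\{0,\theta\}$,
\begin{equation}\label{L1}
|\Lambda(t)\psi|_{E_\lambda}\le Ct^\eta|\psi|_{E_\lambda},\qquad\|\Lambda(t)\psi\|_{\theta+\eta}\le Ct^{\lambda-\theta}|\psi|_{E_\lambda},
\end{equation}
and, if $\rho<0$,
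\begin{equation}\label{L2}
|\Lambda(t)\psi|\le Ct^{\eta+\rho}\|\psi\|_\rho,\qquad\|\Lambda(t)\psi\|_{\theta+\eta}\le Ct^{\rho-\theta}\|\psi\|_\rho .
\end{equation}
If $\rho<0$, then \eqref{L2} and \eqref{interp} give $\|\Lambda(t)\psi\|_\beta\le Ct^{\eta+\rho-\beta}\|\psi\|_\rho$.

If $\rho\ge0$, put $\rho'=(\rho-\eta)\vee0\in[0,\theta]$. Let $F=E_{\rho'}$ if $\rho'\in\{0,\theta\}$, and $F=D_{\rho'}$ otherwise. By \eqref{reit} we have $D_\rho\hookrightarrow F\hookrightarrow D_{\rho'}$, and real interpolation in \eqref{L1} gives
\[
\|\Lambda(t)\psi\|_{\rho'}\le Ct^\eta|\psi|_F,\qquad\|\Lambda(t)\psi\|_{\theta+\eta}\le Ct^{\rho'-\theta}|\psi|_F .
\]
Hence $\|\Lambda(t)\psi\|_\beta\le Ct^{\eta+\rho'-\beta}\|\psi\|_\rho$ by \eqref{interp}, and $\eta+\rho'\ge\rho$. In both cases \eqref{est} follows from \eqref{sg2}.

{\em Step 4: dependence on the flow.} Put $\delta=\langle U-\widetilde U\rangle_\eta$. Since $U(0)=\widetilde U(0)$, we have $\|U(a)^{-1}-\widetilde U(a)^{-1}\|\le C\delta$, and so $\langle Z-\widetilde Z\rangle_\eta\le C\delta$ for every $a$. For a common datum at time $a$, bilinearity gives
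\[
v-\widetilde v=\TT_Z(v-\widetilde v)+\TT_{Z-\widetilde Z}\widetilde v,\qquad(y-\widetilde y)(a+\cdot)=Y_Z(v-\widetilde v)+Y_{Z-\widetilde Z}\widetilde v .
\]
Thus $\|v-\widetilde v\|_{\lambda,\nu}\le C\delta\|\widetilde v\|_{\lambda,\nu}$. For $a=0$, the linear map $\psi\mapsto y(t)-\widetilde y(t)$ therefore satisfies \eqref{L1} and \eqref{L2} with an extra factor $\delta$, and Step 3 proves \eqref{stab} for $t\le\tau$. For $t$ as in \eqref{restart}, the same bound with $a=a_j$ and linearity in the datum give
\[
\|y(t)-\widetilde y(t)\|_{\theta+\eta}\le C|y(a_j)-\widetilde y(a_j)|+C\delta|\widetilde y(a_j)|.
\]
A finite induction completes the proof.
\end{proof}

\begin{remark}
Under the assumptions of \cite{ALT}, with $\theta=\eta+\alpha$, the solution $y$ constructed there coincides with ours. Indeed, it is bounded in $D(A)$ on each interval $[s,T]$ with $s>0$, and the definition of its convolution integral gives, in $E$,
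\[
y(t)=S(t-r)\big(I+x_{r,t}G+X^{11}_{r,t}G^2\big)y(r)+O\big((t-r)^{\theta+\eta}\big).
\]
Since $\theta+\eta>1$, this and \eqref{taylor} imply $y(t)-U(t)U(r)^{-1}y(r)=O(t-r)$ on $[s,T]$. So $U^{-1}y$ is Lipschitz continuous there, and (a) holds. Telescoping and \eqref{comp} give (b), and (c) is clear. The spaces of \cite{ALT} satisfy $D_A(\beta,1)\hookrightarrow E_\beta\hookrightarrow D_\beta$. Hence, interpolating in \eqref{est}, we get $|y(t)|_{E_\beta}\le Ct^{\rho-\beta}\|\psi\|_\rho$ for $\rho\vee0<\beta<\theta+\eta$. The estimate of \cite{ALT} is the case $\rho=\theta$.
\end{remark}

For problem \eqref{pb} the roughest part of $y(t)$ can be singled out, in the spirit of a paracontrolled expansion \cite{GIP}. This gives the endpoint regularity in the other real interpolation scales.

\begin{proposition}\label{endpoint}
Let $y$ be the mild solution to \eqref{pb}, under condition \eqref{cond}. Fix $t\in(0,T]$, and define $M_i=\int_{t/2}^tS(t-r)dx^i(r)\in\LL(E)$ by \eqref{conv}. Then
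\[
y(t)-\sum_{i=1}^dM_iG_iy(t)\in D_{\gamma+\eta}.
\]
Consequently, if $p\in[1,\infty)$ and $h^{1-\theta}|AS(h)u|\in L^p((0,1),dh/h)$ for every $u\in E_\theta$, then $y(t)\in D_A(\theta+\eta,p)$. In particular, $y(t)\in D((-A)^{\theta+\eta})$ if $E$ is a Hilbert space, $A\le0$ is self-adjoint and $E_\theta=D((-A)^\theta)$.
\end{proposition}

\begin{proof}
Let $v=U^{-1}y$ and $\II=\int dU\,v$ on $[t/2,t]$. By \eqref{split}, and since $v$ is $\gamma$-H\"older continuous in $E$,
\[
\II_{t-u,t}=U_{t-u,t}v(t)+O(u^{\gamma+\eta})\quad\text{in }E .
\]
By \eqref{taylor}, $U_{t-u,t}v(t)=\sum_ix^i_{t-u,t}G_iy(t)+O(u^{2\eta})$ in $E_\theta$. As $\theta+2\eta\ge\gamma+\eta$, the difference $\Delta(u)=\II_{t-u,t}-\sum_ix^i_{t-u,t}G_iy(t)$ satisfies
\[
|A^kS(h+u)\Delta(u)|\le C(h+u)^{\gamma+\eta-k},\qquad k=2,3 .
\]
Since $\gamma+\eta<2$ and $S(t/2)y(t/2)\in D(A^2)$, the first claim follows from (b) and \eqref{conv}, as in the proof of \eqref{k3}.

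Formula \eqref{conv} also shows that $M_i$ commutes with the semigroup and that $\|AS(h)M_i\|_{\LL(E)}\le Ch^{\eta-1}$. Hence
\[
h^{2-\theta-\eta}|A^2S(h)M_iG_iy(t)|\le Ch^{1-\theta}|AS(h/2)G_iy(t)| ,
\]
and the right-hand side is in $L^p((0,1),dh/h)$. Since $\gamma>\theta$, the second claim follows. The last one is the case $p=2$, by the spectral theorem.
\end{proof}

\section{Integral representation and approximation}\label{s4}
The integral form of the equation holds for all flows, geometric or not.

\begin{proposition}
Let $y$ be the solution given by Theorem \ref{main}. For $0<s<t\le T$, the integral $\int_s^ty(r)dr$ belongs to $D(A)$ and
\[
y(t)-y(s)=A\int_s^ty(r)dr+\int_s^tdU\,U^{-1}y .
\]
\end{proposition}

\begin{proof}
Recall that $A\int_0^hS(r)u\,dr=S(h)u-u$ for every $u\in E$. In view of (b), it suffices to show that $Y(r)=\int_s^rS(r-r')d\II(r')$ satisfies $A\int_s^tY(r)dr=Y(t)-\II_{s,t}$ for every H\"older continuous $\II$. If $\II$ is of class $C^1$, this follows from Fubini's theorem. In general, approximate $\II$ by $C^1$ functions in a H\"older norm of smaller exponent. The convolutions converge uniformly by \eqref{conv}, and $A$ is closed.
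\end{proof}

If $x$ is of class $C^1$ and carries its canonical lift, then $U'=\sum_i(x^i)'G_iU$, and all the integrals above are Bochner integrals. For $\psi\in E$, our solution is then the classical mild solution of $y'=Ay+\sum_i(x^i)'G_iy$. The next corollary shows that, for geometric paths, it is the limit of classical solutions.

\begin{corollary}\label{approx}
Let $\psi\in E$ and $G_i\in\LL_*$. In each of the following cases, the solutions $y_n$ converge to $y$ in $E$, uniformly on $(0,T]$, and $y_n(t)\to y(t)$ in $D_{\theta+\eta}$ for every $t>0$.
\begin{enumerate}[\rm (i)]
\item Condition \eqref{cond} holds, and $y_n$, $y$ are driven by $\eta$-H\"older rough paths with $\varrho(X_n,X)\to0$.
\item $d=1$, $\eta=\sigma$, and the flows are $e^{(x_n)_{0,t}G}$ and $e^{x_{0,t}G}$, where $x_n\to x$ uniformly and the $x_n$ have a common modulus of continuity $\omega$ satisfying \eqref{dini}.
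\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{stab} it suffices to check that $\langle U_n-U\rangle_\eta\to0$. In case (i) this is Lemma \ref{flow}. In case (ii) the modulus of $U_n-U$ is at most $\min\{C\omega,2\sup\|U_n-U\|\}$, and dominated convergence applies.
\end{proof}

\section{Optimality of the results}\label{s5}
In this section $d=1$. Let $E=\mathbb C\times\ell^1\times\mathbb C$, with sequences indexed by $k\ge0$, and let
\begin{equation}\label{ex}
A(\xi,q,\zeta)=\big(0,(-2^kq_k)_k,0\big),\qquad G(\xi,q,\zeta)=\Big(0,\xi b,\sum_kq_k\Big).
\end{equation}
Here $A$ has its maximal domain, $b_k=2^{-k\theta}$ if $\theta>0$, and $b_k=(k+1)^{-2}$ if $\theta=0$. For $\beta\in(0,2)$, the norm of $D_\beta$ is equivalent to $|\xi|+|\zeta|+\sup_k2^{k\beta}|q_k|$. Hypotheses \ref{hyp} hold with $E_\theta=D_\theta$. The operator $G$ has rank two and even maps $E$ into $E_\theta$. The datum $\psi_0=(1,0,0)$ lies in the domain of every power of $A$.

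For a continuous real path $x$ we define
\[
z_k(t)=x_{0,t}-2^k\int_0^te^{-2^k(t-s)}x_{0,s}\,ds,\qquad m_k(t)=\frac12z_k(t)^2+2^k\int_0^tz_k(s)^2ds .
\]
Both depend continuously on $x$ in the uniform norm, and
\begin{equation}\label{xz}
x_{s,t}=(z_k)_{s,t}+2^k\int_s^tz_k(r)dr .
\end{equation}
If $x$ is of class $C^1$, then \eqref{xz} gives $\int_0^tz_k\,dx=m_k(t)$. So the solution with datum $\psi_0$ is
\begin{equation}\label{sol}
y(t)=\Big(1,\,(b_kz_k(t))_k,\,\sum_kb_km_k(t)\Big).
\end{equation}
The point is that $m_k\ge0$, so no choice of approximation can produce cancellations in the last component.

\begin{theorem}\label{sharp}
Let $\theta\in(0,1)$, and let $A$, $G$ and $\psi_0$ be as above.
\begin{enumerate}[\rm (i)]
\item Suppose that $x\in C([0,T])$ and $t\in(0,T]$ satisfy
\begin{equation}\label{nH}
\int_0^th^{\theta-2}\int_0^{t-h}|x_{s,s+h}|^2ds\,dh=\infty .
\end{equation}
Then $|y_n(t)|\to\infty$ for the solutions $y_n$ driven by any sequence of $C^1$ paths which converges uniformly to $x$.
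\item Let $\omega$ be a concave modulus of continuity which violates \eqref{dini}, for instance $\omega(h)=h^\eta$ with $\theta+2\eta\le1$. There is a path with $|x_{s,t}|\le\omega(|t-s|)$ which satisfies \eqref{nH} for every $t\in(0,T]$.
\item For each $t\in(0,T]$, a fractional Brownian motion with Hurst index $H$ satisfies \eqref{nH} almost surely if $\theta+2H\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $2^{-k-1}<h\le2^{-k}$, then \eqref{xz} gives
\[
\int_0^{t-h}|x_{s,s+h}|^2ds\le9\int_0^tz_k(s)^2ds\le9\cdot2^{-k}m_k(t).
\]
So \eqref{nH} forces $\sum_k2^{-k\theta}m_k(t)=\infty$. By \eqref{sol} and Fatou's lemma, the last component of $y_n(t)$ tends to $\infty$.

(ii) Let $\omega'$ be the right derivative, and put $a_k=2^{-k}\big(\omega'(2^{-k-1})-\omega'(2^{-k})\big)\ge0$. For $0<u<1$,
\[
\sum_{k:\,2^{-k-1}>u}2^ka_k\le\omega'(u)\le\omega'(1)+\sum_{k:\,2^{-k}>u}2^ka_k .
\]
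Integrating, we obtain for $0<h\le1$
\[
\frac12\sum_ka_k\min\{1,2^kh\}\le\omega(h)\le\omega'(1)h+\sum_ka_k\min\{1,2^kh\}.
\]
By the first inequality, $x(s)=\frac14\sum_ka_k\sin(2^ks)$ has modulus of continuity at most $\omega$. By the second,
\[
2^{j\sigma}\omega(2^{-j})\le\omega'(1)2^{-j\gamma}+\sum_k2^{k\sigma}a_k\min\{2^{(j-k)\sigma},2^{(k-j)\gamma}\}.
\]
The left-hand side is not square summable in $j$, because \eqref{dini} fails. By Young's convolution inequality, $\sum_k4^{k\sigma}a_k^2=\infty$.

Given $t$, choose $k_0$ with $2\pi2^{-k_0}\le t/2$. The terms of $x$ with $k<k_0$ form a smooth function, which does not affect \eqref{nH}. Let $\widetilde x$ be the sum of the remaining terms. Parseval's identity on one period gives, for $h\le t/2$,
\[
\int_0^{t-h}|\widetilde x_{s,s+h}|^2ds\ge c\sum_{k\ge k_0}a_k^2\sin^2(2^{k-1}h),
\]
with $c>0$. Since $\int_0^{t/2}h^{\theta-2}\sin^2(2^{k-1}h)dh\ge c'4^{k\sigma}$ for $k\ge k_0$, with $c'>0$, condition \eqref{nH} follows.

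(iii) The left-hand side of \eqref{nH} is the square of a measurable, possibly infinite, seminorm of a Gaussian process. Its mean is $\int_0^th^{\theta-2+2H}(t-h)dh=\infty$. By the Gaussian zero--one law and Fernique's theorem, it is almost surely infinite.
\end{proof}

Corollary \ref{approx}(ii) and Theorem \ref{sharp} together give the following dichotomy for $\theta\in(0,1)$ and a concave modulus $\omega$. \emph{The solutions driven by mollifications of $x$ converge, for all $A$, $G$, $\psi$ as in Corollary \ref{approx} and all scalar paths $x$ with modulus $\omega$, if and only if \eqref{dini} holds.} The criterion concerns moduli: we do not decide the case of an individual path which satisfies neither \eqref{dini} nor \eqref{nH}.

\begin{remark}
If $\theta+2\eta<1$, the same blow-up occurs for a self-adjoint $A$ and $E_\theta=D((-A)^\theta)$. In \eqref{ex}, replace $\ell^1$ by $\ell^2$, $b_k$ by $(k+1)^{-1}2^{-k\theta}$, and $\sum_kq_k$ by $\sum_k(k+1)^{-1}q_k$. The last component of \eqref{sol} then dominates a positive multiple of $\sum_k2^{-k(1-2\eta)}m_k(t)$. This series diverges for the path in (ii) with $\omega(h)=h^\eta$.
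\end{remark}

It remains to show that \eqref{cond} is also necessary at the corner $\theta=0$, $\eta=1/2$. For this we use a conditional basis, as in \cite{BC}.

\begin{proposition}
There are a Banach space $E$, a sectorial operator $A$, a datum $\psi_0\in\bigcap_nD(A^n)$ and a path $x\in C^{1/2}([0,T])$ with the following property. For every sequence of $C^1$ paths converging uniformly to $x$, there is $G\in\LL(E)$ such that $\sup_n|y_n(T)|=\infty$.
\end{proposition}

\begin{proof}
In \eqref{ex}, replace $\ell^1$ by the space $cs$ of convergent series, normed by $\sup_n|\sum_{k\le n}q_k|$, and let $b\in cs$ be arbitrary. By Abel summation, sequences of bounded variation are bounded multipliers of $cs$. The sequences $(e^{-2^kt})_k$ and $(2^kte^{-2^kt})_k$ have bounded variation, uniformly in $t>0$. So $A$ is sectorial, and \eqref{sol} remains valid.

Take $x(t)=\sum_{j\ge1}\mu_j^{-1/2}\sin(\mu_jt)$ with $\mu_j=4^{j^2}$, which belongs to $C^{1/2}$. Then $z_k=\sum_j\mu_j^{-1/2}\varphi_{j,k}$, where
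\[
\varphi_{j,k}(t)=\int_0^te^{-2^k(t-s)}\mu_j\cos(\mu_js)ds,\qquad|\varphi_{j,k}|\le\min\{2,2^{-k}\mu_j\}.
\]
Along $2^k=\sqrt{\mu_i\mu_{i+1}}$, this bound shows that $2^{k/2}z_k\to0$ uniformly, so $m_k(T)\to0$. Along $2^k=\mu_i$, it shows that $2^{k/2}z_k-\varphi_{i,k}\to0$ uniformly. In that case $2\varphi_{i,k}(t)=\cos(\mu_it)+\sin(\mu_it)-e^{-\mu_it}$, so $m_k(T)\to T/4$. Hence the sequence $(m_k(T))_k$ has infinite variation.

Let $m^n_k$ correspond to the approximating paths. If $b$ is finitely supported, with partial sums $B_k$, and $B_k=0$ for large $k$, then
\[
\sum_kb_km^n_k(T)=\sum_kB_k\big(m^n_k(T)-m^n_{k+1}(T)\big).
\]
So the bounded functional $b\mapsto\sum_kb_km_k^n(T)$ on $cs$ has norm at least the variation of $(m_k^n(T))_k$, which tends to $\infty$ by Fatou's lemma. The uniform boundedness principle provides the required $b$.
\end{proof}

Finally, we show that the ranges of $\beta$ and $\rho$ in Theorem \ref{main} are optimal. The power of $t$ in \eqref{est} is already optimal for $G=0$.

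\begin{proposition}
Assume \eqref{cond}, and let $A$ and $G$ be given by \eqref{ex} on $\mathbb C\times\ell^1\times\mathbb C$. All paths carry their geometric lift.
\begin{enumerate}[\rm (i)]
\item If $x(t)=-(T-t)^\eta$ and $\psi=\psi_0$, then $y(T)\notin D_\beta$ for every $\beta>\theta+\eta$, and $y(T)\notin D(A)$ if $\theta+\eta\le1$. If $\theta>0$, then also $y(T)\notin D_A(\theta+\eta,p)$ for every $p<\infty$.
\item If $x(t)=t^\eta$, there is $\psi\in D_{-\eta}$ for which no mild solution exists.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Corollary \ref{approx}(ii), the second component of $y(T)$ is still $(b_kz_k(T))_k$. Moreover,
\[
2^{k\eta}z_k(T)=2^{k\eta}\eta\int_0^Te^{-2^ku}u^{\eta-1}du\longrightarrow\Gamma(1+\eta).
\]
The first two claims follow from the description of $D_\beta$ and $D(A)$. If $\theta>0$, then $h^{2-\theta-\eta}|A^2S(h)y(T)|$ stays away from zero as $h\to0$, which proves the third.

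(ii) Define $\psi$ by $S(t)\psi=(0,(2^{k\eta}e^{-2^kt})_k,0)$. Its norm is comparable to $t^{-\eta}$ for $t\le1$, so $\psi\in D_{-\eta}$. A mild solution $(\xi,q,\zeta)$ would solve the classical equation away from $t=0$. By (c), $\xi=0$ and $q_k(t)=2^{k\eta}e^{-2^kt}$. Hence, for $0<s<t\le T\wedge1$,
\[
\zeta(t)-\zeta(s)=\eta\int_s^t\sum_k2^{k\eta}e^{-2^ku}u^{\eta-1}du\ge c\log(t/s),\qquad c>0 .
\]
This contradicts (c), which requires $\zeta(s)\to0$ as $s\to0$.
\end{proof}

\section{An example}\label{s6}
Write $\mathcal C^\kappa=B^\kappa_{\infty,\infty}(\R^n)$ for the H\"older--Zygmund spaces. Let $\mathcal A$ be a uniformly elliptic second-order operator on $\R^n$ with bounded H\"older continuous coefficients, and consider
\[
du=\mathcal Au\,dt+u\,dW,\qquad u(0)=\psi\in C_b(\R^n),
\]
where $W\in C^\eta([0,T];\mathcal C^\kappa)$, $W(0)=0$, $\eta\in(0,1)$ and $\kappa\in(0,2)$. The flow $U(t)$ is the multiplication by $e^{W(t)}$. This includes $W(t)=x_{0,t}\,g$, with $g\in\mathcal C^\kappa$ and $x$ a trajectory of a fractional Brownian motion with any Hurst index $H>\eta$.

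Take $E=C_b(\R^n)$, so that $D_\beta=\mathcal C^{2\beta}$ for $\beta\in(0,1)$ (see \cite[Section 3.1]{Lun}), and $E_\theta=\mathcal C^\kappa$ with $\theta=\kappa/2$. Since $\mathcal C^\kappa$ is a Banach algebra, Theorem \ref{main} applies as soon as $\kappa+4\eta>2$. In the example of \cite[Section 6]{ALT} one needs $\kappa+2\eta>2$, $\eta>1/3$ and a regular datum.

If $\mathcal A=\Delta$, a better choice is $E=\mathcal C^{-\kappa'}$ with $0<\kappa'<\kappa$. Then $D_\beta=\mathcal C^{2\beta-\kappa'}$ for $\beta\in(0,2)$, and multiplication is continuous from $\mathcal C^\kappa\times E$ to $E$, see \cite[Chapter 2]{BCD}. We may therefore take $E_\theta=\mathcal C^\kappa$ with $\theta=(\kappa+\kappa')/2$. The number $\kappa'$ can be chosen so that $1-2\eta<\theta<1$ whenever
\[
\kappa+2\eta>1 .
\]
Under this condition there is a unique mild solution, and \eqref{est} with $\rho=\kappa'/2$ gives
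\[
\|u(t)\|_{\mathcal C^{\kappa+2\eta}}\le Ct^{-\eta-\kappa/2}\|\psi\|_\infty,\qquad t\in(0,T].
\]
For Gaussian noises, a Feynman--Kac solution is constructed in \cite{CHKN}, extending \cite{HLN}, under the same relation between the exponents in space and time. For noises which are bounded in space as above, Theorem \ref{main} gives existence, uniqueness and stability for each trajectory, with no probabilistic assumption.

\end{document}
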